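\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\reg}{reg}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}
\title{Treewidth and cut ideals generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degrees of the equations of cut algebras of arbitrary graphs. Every graph of treewidth $w$ needs equations of degree at least $w^{2-o(1)}$, even set-theoretically, and its binary graph model needs degree exponential in a power of $w$. We then prove a structure theorem: graphs whose cut ideals are generated in bounded degree decompose, along vertex sets of absolutely bounded size, into pieces without long paths. For highly connected graphs, bounded degree is equivalent to bounded path length.
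\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\KK$ and a finite simple graph $G=(V,E)$ with $E\neq\emptyset$. Let $S_G$ be the polynomial ring over $\KK$ with one variable $q_{A|B}$ for each unordered partition $V=A\cup B$, and consider the monomial map
\[
q_{A|B}\longmapsto \prod_{e\text{ joins $A$ to $B$}}s_e\prod_{\text{all other }e\in E}t_e .
\]
Its kernel $I_G$ is the \emph{cut ideal} and its image $\KK[G]$ is the \emph{cut algebra} of $G$. Write $\mu(I_G)$ for the least $d\geq1$ such that $I_G$ is generated in degrees at most $d$. Write $\sigma(G)$ for the least $d\geq 1$ such that this holds up to radical. Thus $\sigma(G)\leq\mu(I_G)$.

The \emph{suspension} $\widehat G$ arises from $G$ by adding a vertex adjacent to all others. Its cut ideal is the ideal of the binary graph model of $G$ (see \cite[Section~4]{SS}), and $\mu(I_{\widehat G})$ is the \emph{Markov width} of $G$. This is the size of the moves needed to connect binary contingency tables with given margins on the edges of $G$.

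Develin and Sullivant \cite{DS} and Sturmfels and Sullivant \cite{SS} asked how these degrees depend on the structure of the graph. The smallest cases are understood. The graph $G$ has no $K_4$-minor if and only if $\mu(I_G)\leq2$, by Engstr\"om \cite{E}, and if and only if $\mu(I_{\widehat G})\leq4$, by Kr\'al', Norine and Pangr\'ac \cite{KNP}. There are two general sources of upper bounds. One is gluing along small cliques \cite[Theorem~2.1]{SS}. The other is finiteness for families in which a fixed piece is repeated around a fixed core \cite{DO,HS}.

For lower bounds, R\"omer and Saeedi Madani \cite[Corollary~6.3]{RS} showed that $\mu$ does not increase under combinatorial retracts, which include edge contractions. Large clique minors therefore force large degrees; see \cite{DS,KNP} for complete graphs, and \cite{DLO} for the related case of three-way tables with many levels. In the absence of large clique minors very little was known. Planar graphs were conjectured to satisfy $\mu(I_G)\leq4$ in \cite[Conjecture~3.6]{SS}, and to have bounded Markov width in \cite[Conjecture~2.4]{DS}.

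In this paper we prove lower bounds which hold for every graph, and we describe the graphs with equations of bounded degree. First, there is an absolute constant $\varepsilon>0$ such that every graph of treewidth $w\geq2$ satisfies
\[
\sigma(G)\geq \varepsilon\,\frac{w^2}{(\log w)^4}
\qquad\text{and}\qquad
\sigma(\widehat G)\geq 2^{\varepsilon w^{1/14}}
\]
(see Theorems~\ref{main-cut} and~\ref{main-binary}). If a fixed minor is excluded, the bounds become $\Omega(w^2)$ and $2^{\Omega(w^2)}$. The last one is optimal up to a logarithmic factor in the exponent.

Second, bounded degree forces much more than bounded treewidth. A graph with $\sigma(G)\leq d$ has a tree-decomposition whose torsos contain no long paths and whose adhesion is bounded by a constant \emph{independent of $d$}. Conversely, clique-sums of graphs without long paths, along at most three vertices, have cut ideals generated in bounded degree (see Theorem~\ref{structure}). In this sense the two known sources of upper bounds are the only ones. For highly connected graphs we get an exact characterization: the degrees are bounded if and only if the paths have bounded length (see Corollary~\ref{connected}).

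Section~\ref{prelim} collects notation, a criterion for bounding $\sigma$ from below, and the results we quote. In Section~\ref{families} we apply the criterion to three families of graphs. The point is that each lower bound is inherited by every graph containing the given one as a minor or as an induced minor, although no algebra retract need exist.

Section~\ref{treewidth} contains the bounds in terms of treewidth, and Section~\ref{bounded} the structure theorem.

In Section~\ref{applications} we treat highly connected graphs, the two conjectures above and grids, and we discuss sharpness. Section~\ref{remarks} closes with an example and some problems.

\section{Preliminaries and notation}\label{prelim}

\subsection{Graphs}
We write $K_n$, $C_n$ and $P_n$ for the complete graph, the cycle and the path on $n$ vertices. The Cartesian product $P_m\square P_n$ is the \emph{$m\times n$ grid}. The \emph{join} $G*H$ is the disjoint union of $G$ and $H$ with all edges between them added.

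A graph $H$ is a \emph{minor} of $G$ if there are disjoint nonempty connected \emph{branch sets} $W_v\subseteq V(G)$, for $v\in V(H)$, such that $G$ has an edge between $W_u$ and $W_v$ whenever $uv\in E(H)$. It is an \emph{induced minor} if they can be chosen so that no other pairs of branch sets are adjacent. Both relations are transitive.

The \emph{adhesion sets} of a tree-decomposition are the intersections of adjacent bags, and its \emph{adhesion} is their largest size. The \emph{torso} of a bag $Y$ is $G[Y]$ with the adhesion sets at that bag made into cliques. The treewidth of $G$ is denoted by $\tw(G)$.

A \emph{separation} is a pair $(A,B)$ with $A\cup B=V$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. A set $Y\subseteq V$ is \emph{$(q,c)$-unbreakable} if every separation of order at most $c$ satisfies $|A\cap Y|\leq q$ or $|B\cap Y|\leq q$.

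\begin{Lemma}\label{grids}
The following statements hold:
\begin{enumerate}[{\rm (a)}]
\item If $u,v\geq 2$ and $u$ is even, then $C_{uv}\square P_t$ is a minor of the $tu\times tv$ grid.
\item Let $G$ be the $3m\times3n$ grid with any set of diagonals of unit squares added. Then every minor of the $m\times n$ grid is an induced minor of $G$.
\item If $m,n\geq24$ and $3\leq N\leq mn/576$, then every minor of $C_N\square P_4$ is an induced minor of the $m\times n$ grid.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Divide the grid into $t\times t$ blocks, and visit them along a Hamiltonian cycle of the $u\times v$ grid. In each block join the entry side to the exit side by $t$ parallel paths, either straight or L-shaped. These close up to $t$ disjoint cycles, and the $uv$ entry sides are disjoint paths crossing the cycles in order.

(b) It suffices to treat a subgraph $H$ of the $m\times n$ grid, whose coordinates we start at $0$. Represent a vertex $(i,j)$ of $H$ by $(3i,3j)$. For each edge of $H$, add each of the two intermediate grid vertices to the branch set of the nearer end. Two vertices in different branch sets have $\ell_\infty$-distance $1$ only if they come from the same edge of $H$.

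(c) Apply (a) with $t=4$, $u=2\lfloor m/24\rfloor$ and $v=\lfloor n/12\rfloor$, so that $uv\geq N$. Then apply (b).
\end{proof}

\subsection{Faces and relations}
A \emph{cut} of $G$ is a vector $x\in\{0,1\}^V$, identified with its complement. Cuts index the variables of $S_G$. For vertices $u,v$, let $[uv]$ be the function $|x_u-x_v|$. A function on cuts is \emph{$G$-affine} if it is a real linear combination of $1$ and the $[uv]$ with $uv\in E$. A \emph{face} of $G$ is the common zero set of some nonnegative $G$-affine functions.

If a vertex $o$ is adjacent to all others, we normalize $x_o=0$ and write $v$ for the coordinate $x_v$. The $G$-affine functions are then spanned by $1$, the coordinates, and the products $uv$ over the edges not containing $o$.

A \emph{measure} on a finite set is an integer-valued function $r$ on it. We put $r(f)=\sum_xr(x)f(x)$ for a function $f$, and $r(F)=\sum_{x\in F}r(x)$ for a subset $F$. The \emph{mass} of $r$ is $r(1)$, and $\delta_x$ is the unit measure at $x$. A \emph{relation} of $G$ is a measure on the cuts which vanishes on all $G$-affine functions. Its \emph{degree} is the sum of its positive values, so $\deg r\geq|r(F)|$ for every set $F$ of cuts.

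A binomial $\prod q_{x_i}-\prod q_{y_i}$ lies in $I_G$ exactly when $\sum\delta_{x_i}-\sum\delta_{y_i}$ is a relation. These binomials span $I_G$ in each degree.

\begin{Lemma}\label{criterion}
Let $H$ be a minor of $G$. Let $H^+$ be the simple graph on $V(H)\cup\{\infty\}$ obtained from $G$ by identifying each branch set to a vertex, and all remaining vertices to $\infty$. Let $F$ be a face of $H$ and $F_0\subseteq F$. Assume the following:
\begin{enumerate}[{\rm (a)}]
\item Every relation $r$ of $H$ supported on $F$ with $r(F_0)\neq0$ has degree at least $d$.
\item Some relation of $H^+$ is supported on cuts restricting to elements of $F$, and its image $r_0$ under restriction satisfies $r_0(F_0)\neq0$.
\end{enumerate}
Then $\sigma(G)\geq d$.
\end{Lemma}

\begin{proof}
Choose $\lambda\neq0$ in the algebraic closure of $\KK$ with $\lambda^{r_0(F_0)}\neq1$. Call a cut of $G$ \emph{good} if it is constant on each branch set and induces an element of $F$. Consider the point whose coordinate is $\lambda$ at the good cuts inducing an element of $F_0$, is $1$ at the other good cuts, and is $0$ elsewhere.

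Take a binomial of $I_G$ of degree less than $d$, and suppose that one of its monomials involves only good cuts. Comparing the edges inside the branch sets, the cuts in the other monomial are constant on the branch sets. Comparing the functions defining $F$, they are good. The binomial thus induces a relation of $H$ on $F$, which vanishes on $F_0$ by (a). So the binomial vanishes at our point. It also vanishes there if both monomials involve a cut which is not good.

Hence all elements of $I_G$ of degree less than $d$ vanish at the point. The relation in (b) pulls back to a binomial of $I_G$ which does not.
\end{proof}

\subsection{Results from the literature}
Part (a) of the next theorem is \cite[Theorem~1.2]{GSTW}. For (b), the graph has no grid minor of side $t(2\ell+1)$ by \cite[Theorem~17]{CD}, and the grid theorem of \cite{CT} applies. The qualitative statement goes back to \cite{FGT}.

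\begin{Theorem}\label{gridtheorem}
Let $G$ have no $K_t$-minor and no induced minor isomorphic to the $\ell\times\ell$ grid. Then:
\begin{enumerate}[{\rm (a)}]
\item $\tw(G)=O(t^2\ell+t^{2304})$.
\item $\tw(G)=O\big((t\ell)^9(\log t\ell)^{O(1)}\big)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[\cite{CKL}]\label{unbreakable}
For every $c$ there is $q$ such that every graph has a rooted tree-decomposition of adhesion at most $c$ with $(q,c)$-unbreakable bags. It can be chosen compact: if a node has a nonempty adhesion set with its parent, then the vertices occurring only in the subtree at that node form a connected set whose neighborhood is this adhesion set.
\end{Theorem}

The last result is the Graver basis bound for matrices of bounded primal treedepth.

\begin{Theorem}[\cite{AH,EHK}]\label{graver}
For every $h$ there is $g$ with the following property. Let the columns of a matrix with entries $0,\pm1$ be the vertices of a rooted forest of height at most $h$, such that the support of each row lies on a path from a root to a leaf. Then every integer vector in the kernel is a sum of integer kernel vectors which lie in a common closed orthant and have entries of absolute value at most $g$.
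\end{Theorem}

\section{Graphs which force equations of high degree}\label{families}

The first of our three families is planar, and its lower bound comes from a cycle of equalities. The other two use repeated doubling, a device also used in \cite{DLO}.

\begin{Definition}
For $k\geq3$, take the prism with cycles $a_0\cdots a_{k-1}$ and $b_0\cdots b_{k-1}$ and \emph{rungs} $a_ib_i$. For each $i$ modulo $k$, add a vertex $c_i$ adjacent to the four corners of the square $Q_i=a_ia_{i+1}b_{i+1}b_i$. We call the resulting planar graph $B_k$.
\end{Definition}

The graph $B_k$ is a minor of $C_{3k}\square P_3$. Indeed, take $\{(3i\pm1,0),(3i,0),(3i,1)\}$ for $a_i$, take $\{(3i\pm1,2),(3i,2)\}$ for $b_i$, and take $\{(3i+1,1),(3i+2,1)\}$ for $c_i$.

\begin{Proposition}\label{prism}
If $k\geq 3$ is odd and $B_k$ is an induced minor of $G$, then $\sigma(G)\geq k$.
\end{Proposition}

\begin{proof}
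Extend each cut $x$ of $B_k$ to indices $i\in\ZZ$ by the twisted rule $x_{a_{i+k}}=1-x_{a_i}$, and likewise for $b_i$ and $c_i$. The functions $[a_ia_{i+1}]$, $[c_ib_{i+1}]$, and so on, remain $B_k$-affine and depend only on $i$ modulo $k$. All cuts satisfy
\[
\sum_{i=0}^{k-1}[a_ia_{i+1}]\geq1,\qquad
\sum_{i=0}^{k-1}[b_ib_{i+1}]\geq1,\qquad
[c_iu']+[u'u]\geq[c_iu],
\]
where $u\in\{a_i,b_{i+1}\}$ and $u'\in\{a_{i+1},b_i\}$. Let $F$ be the face on which all these are equalities. We say that $uv$ is cut if $[uv]=1$.

Let $x\in F$. Each square has an even number of cut sides. They cannot be exactly two opposite sides: otherwise both diagonals have ends with different values, so $x_{c_i}=x_u\neq x_{u'}$ for some $u,u'$ as above. In particular, a square in which neither the $a$-side nor the $b$-side is cut has no cut rung.

Exactly one $a$-side is cut, say in $Q_i$, and exactly one $b$-side, say in $Q_j$. If $i=j$, both rungs of $Q_i$ are cut, which is impossible for the neighboring squares. So $i\neq j$, and $Q_i$ has exactly one cut rung. It follows that $j=i\pm1$, and that the common rung of $Q_i$ and $Q_j$ is the only cut rung. This partitions $F$ into classes $F_i^\pm$.

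On $F$, the $a$-side of $Q_i$ is cut exactly on $F_i^+\cup F_i^-$. The rung between $Q_i$ and $Q_{i+1}$ is cut exactly on $F_i^+\cup F_{i+1}^-$. Hence every relation $r$ on $F$ satisfies
\[
r(F_i^+)=-r(F_i^-)=-r(F_{i+1}^-)\qquad\text{for all }i.
\]
If $r(F_0^+)\neq0$, then $r$ is positive on $k$ disjoint classes, and $\deg r\geq k$. This is condition (a) of Lemma~\ref{criterion}, with $F_0=F_0^+$.

For (b), let $e_i$ be the unit vectors of $(\ZZ/2)^k$, indexed modulo $k$. Define $p_i$ for $i\in\ZZ$ by $p_0=0$ and $p_i=p_{i-1}+e_i$, so that $p_{i+k}$ is the complement of $p_i$. Put
\[
f^\pm(a_i)=p_i,\qquad f^\pm(b_i)=p_{i\mp1},\qquad f^\pm(c_i)=p_i+e_i+e_{i+1},
\]
and $f^\pm(\infty)=e_2+e_4+\dots+e_{k-1}$. The coordinates of each map are $k$ cuts of $\widehat{B_k}$, with $\infty$ as the new vertex.

For both maps, the Hamming distance is $2$ on $c_ia_i$ and $c_ib_{i+1}$, and is $1$ on $c_ia_{i+1}$, $c_ib_i$ and the sides of the squares. The inequalities defining $F$ are therefore equalities after summing over the $k$ coordinates, so each coordinate lies in $F$.

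Since $k$ is odd, the distance from $f^\pm(\infty)$ to $p_i$ is $(k-1)/2$ for all even $i$ and $(k+1)/2$ for all odd $i$. So the two maps give the same distance on every edge of $\widehat{B_k}$. The coordinates of $f^+$ minus those of $f^-$ thus form a relation of $\widehat{B_k}$. This graph contains $B_k^+$, because the minor is induced. Finally, the $j$th coordinate of $f^\pm$ lies in $F_{j-1}^\pm$, so the relation has value $1$ on $F_0^+$.
\end{proof}

\begin{Definition}
The graph $D_n$ has vertices $w,v_0,\dots,v_n$ and $y_i,y_i',p_i,p_i'$ for $0\leq i<n$. Its edges are $wp_i$, $wp_i'$ and those of the triangles
\[
\{v_i,y_i,v_{i+1}\},\qquad\{y_i,y_i',p_i\},\qquad\{y_i',v_i,p_i'\}.
\]
\end{Definition}

Deleting $w$ leaves an outerplanar graph, so $D_n$ is planar and $\tw(D_n)\leq3$. Moreover, $D_n$ is an induced minor of the $4\times6n$ grid. To see this, place the following patterns side by side for $i=0,\dots,n-1$, where dots are deleted vertices:
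\[
\begin{matrix}
w&w&w&w&w&w\\
p_i'&\cdot&p_i&p_i&\cdot&\cdot\\
p_i'&y_i'&y_i'&y_i&y_i&\cdot\\
v_i&v_i&v_i&v_i&v_{i+1}&v_{i+1}
\end{matrix}
\]

\begin{Proposition}\label{suns}
If $D_n$ is an induced minor of $G$, then $\sigma(\widehat G)\geq2^n$.
\end{Proposition}

\begin{proof}
We apply Lemma~\ref{criterion} to the induced minor $H=\widehat{D_n}$ of $\widehat G$. Let $F$ be the set of cuts for which the coordinates in each listed triangle sum to $1$. It is a face, since the squares of these equations are $H$-affine. Adding the first and third equation and subtracting the second gives $v_{i+1}=1-2v_i+p_i-p_i'$ on $F$.

Multiply this by $w$. As $w$, $wp_i$ and $wp_i'$ are $H$-affine, every relation on $F$ satisfies
\[
r(wv_{i+1})=-2\,r(wv_i).
\]
So $r(wv_0)\neq0$ implies $\deg r\geq|r(wv_n)|\geq2^n$. This is (a), for $F_0=\{x\in F: w=v_0=1\}$.

For (b), the three equations with index $i$ have four solutions:
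\[
\begin{array}{c|cccccc}
&v_i&y_i&y_i'&p_i&p_i'&v_{i+1}\\\hline
+&1&0&0&1&0&0\\
+&0&1&0&0&1&0\\
-&0&0&1&0&0&1\\
-&0&0&0&1&1&1
\end{array}
\]
Let $\rho_i$ give them the weights $\pm(-2)^i$, with the signs shown. Then $\rho_i$ vanishes on $1$, $p_i$ and $p_i'$, and $\rho_i(v_{i+1})=(-2)^{i+1}=\rho_{i+1}(v_{i+1})$.

Two measures of equal mass on nonempty finite sets are the marginals of a measure on the product. We use this separately for each value of $v_{i+1}$, and glue the $\rho_i$ one after another. This gives a measure $\rho$ on the solutions of the whole system which has all the $\rho_i$ as marginals.

As in a Lawrence lifting, put $r_0=\rho\otimes(\delta_{w=1}-\delta_{w=0})$. It vanishes on all functions not involving $w$, and on $w$, $wp_i$ and $wp_i'$. So $r_0$ is a relation of $H$ on $F$, with $r_0(wv_0)=1$. Giving $\infty$ the value of the suspension vertex makes it a relation of $H^+$.
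\end{proof}

For the third family ordinary minors suffice. Let $J_m$ be the join of $P_m$ with ten isolated vertices.

\begin{Proposition}\label{fan}
If $J_{2n+10}$ is a minor of $G$, then $\sigma(G)\geq2^n$. In particular, this holds if $G$ has a $K_{2n+20}$-minor.
\end{Proposition}

\begin{proof}
Contract the first nine path vertices into nine of the ten other vertices. This shows that $H=K_{10}*P_{2n+1}$ is a minor of $G$. Call the clique vertices $o,z_1,\dots,z_9$ and the path vertices $v_0,\dots,v_{2n}$, and normalize $x_o=0$. Let $\Gamma$ be the graph on $\{1,\dots,9\}$ with edges
\[
13,\ 14,\ 34,\qquad 25,\ 26,\ 56,\qquad 17,\ 27,\qquad 18,\ 89,\ 29.
\]
Let $F$ consist of the cuts with the following properties:
\begin{itemize}
\item The set $\{j:z_j=1\}$ is an edge of $\Gamma$, called the \emph{type} of the cut.
\item If $z_5=1$, then $v_i=0$ for even $i$. If $z_7=1$, then $v_i=1$ for odd $i$.
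\item For odd $i$ we have $v_{i-1}\leq v_i\geq v_{i+1}$. Equality holds on the left if $z_3=1$, and on the right if $z_8=1$.
\end{itemize}
This is a face. For the first property use $(\sum z_j-2)^2$ and the products $z_jz_l$ over the non-edges of $\Gamma$. For the second use $z_5v_i$ and $z_7(1-v_i)$. For the third use $\Delta^2-(1-z)\Delta$, where $(\Delta,z)$ is $(v_i-v_{i-1},z_3)$ or $(v_i-v_{i+1},z_8)$.

Let $r$ be a relation on $F$, and let $\xi_i(e)$ be its value on the cuts of type $e$ with $v_i=1$. Since $r(z_jv_i)=0$, the values of $\xi_i$ sum to zero at each vertex of $\Gamma$. The solutions of these nine equations are
\begin{equation}\label{kernel}
\begin{aligned}
\xi_i(13)=\xi_i(14)=-\xi_i(34)&=\alpha_i,\\
\xi_i(25)=\xi_i(26)=-\xi_i(56)&=\beta_i,\\
\xi_i(27)=-\xi_i(17)&=\alpha_i-\beta_i,\\
\xi_i(89)=-\xi_i(18)=-\xi_i(29)&=\alpha_i+\beta_i.
\end{aligned}
\end{equation}
For even $i$, type $25$ gives $\beta_i=0$. For odd $i$, type $27$ gives $\alpha_i-\beta_i=r(z_2z_7)=0$, type $13$ gives $\alpha_i=\alpha_{i-1}$, and type $89$ gives $\alpha_{i+1}+\beta_{i+1}=\alpha_i+\beta_i$. Therefore
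\begin{equation}\label{doubling}
(\alpha_{2j},\beta_{2j})=\alpha_0(2^j,0),\qquad(\alpha_{2j+1},\beta_{2j+1})=\alpha_0(2^j,2^j).
\end{equation}
So $\alpha_0\neq0$ implies $\deg r\geq2^n$. This is (a) of Lemma~\ref{criterion}, where $F_0$ consists of the cuts in $F$ of type $13$ with $v_0=1$.

For (b), let $Z_e$ be the set of vectors $(v_0,\dots,v_{2n})$ allowed with type $e$. Each type contains at most one of $3,5,7,8$. If it contains $5$ or $7$, then $Z_e$ is a subcube. If it contains $3$ or $8$, then $Z_e$ consists of the monotone sequences, in the appropriate direction, with the prescribed equal pairs. Otherwise $Z_e$ is the vertex set of the order polytope of a zigzag, which is full-dimensional. In every case, the affine hull of $Z_e$ is defined by the equalities listed for that type.

Define $\xi_i(e)$ by \eqref{kernel} and \eqref{doubling}. The vector $(\xi_i(e))_i$ satisfies the homogeneous versions of these equalities. So, for a sufficiently divisible integer $\alpha_0>0$, there are measures $\rho_e$ of mass zero on $Z_e$ with $\rho_e(v_i)=\xi_i(e)$.

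The sum $\rho=\sum_e\rho_e$ vanishes on $1$ and on each $v_i$, because $\sum_e\xi_i(e)=0$. Since $Z_{14}$ contains every $Z_e$, we may replace $\rho_{14}$ by $\rho_{14}-\rho$, and so assume $\sum_e\rho_e=0$. Now $r_0=\sum_e\delta_e\otimes\rho_e$ vanishes on all functions of the $z_j$ alone, on all functions of the $v_i$ alone, and on all $z_jv_i$. It is thus a relation of the complete graph on $V(H)$, and $r_0(F_0)=\alpha_0$. Giving $\infty$ the value of $o$ proves (b).
\end{proof}

\section{Lower bounds in terms of treewidth}\label{treewidth}

We can now prove the first two main results.

\begin{Theorem}\label{main-cut}
There are constants $\varepsilon>0$ and $\varepsilon_t>0$ such that every graph $G$ of treewidth $w\geq2$ satisfies:
\begin{enumerate}[{\rm (a)}]
\item $\mu(I_G)\geq\sigma(G)\geq\varepsilon w^2/(\log w)^4$.
\item If $G$ has no $K_t$-minor, then $\sigma(G)\geq\varepsilon_tw^2$.
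\end{enumerate}
\end{Theorem}

\begin{proof}
Let $d=\sigma(G)$, and let $k$ be odd with $d<k\leq d+2$. By Proposition~\ref{prism}, $B_k$ is not an induced minor of $G$. By Lemma~\ref{grids}(c), neither is the $\ell\times\ell$ grid for $\ell=\lceil24\sqrt{3k}\rceil$. Now (b) follows from Theorem~\ref{gridtheorem}(a).

By Proposition~\ref{fan}, $G$ has no $K_t$-minor for $t=2\lfloor\log_2d\rfloor+22$. The same theorem gives $w=O(\sqrt d\,(\log 2d)^2)$. Either $d\geq w^2$ or $\log 2d=O(\log w)$, and (a) follows in both cases.
\end{proof}

\begin{Theorem}\label{main-binary}
There are constants $\varepsilon>0$ and $\varepsilon_t>0$ such that every graph $G$ of treewidth $w\geq2$ satisfies:
\begin{enumerate}[{\rm (a)}]
\item $\mu(I_{\widehat G})\geq\sigma(\widehat G)\geq2^{\varepsilon w^{1/14}}$.
\item If $G$ has no $K_t$-minor, then $\sigma(\widehat G)\geq2^{\varepsilon_tw^2}$.
\end{enumerate}
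\end{Theorem}

\begin{proof}
The ideal $I_{\widehat G}$ is nonzero and has no linear forms, by \cite[Propositions~3.1 and~3.2]{RS}. So $\sigma(\widehat G)\geq2$, and $L=\lfloor\log_2\sigma(\widehat G)\rfloor+1$ is at most $2\log_2\sigma(\widehat G)$.

By Proposition~\ref{suns}, $D_L$ is not an induced minor of $G$. Since $D_L$ is a minor of $C_{6L}\square P_4$, Lemma~\ref{grids}(c) excludes the $\ell\times\ell$ grid as an induced minor for $\ell=\lceil24\sqrt{6L}\rceil$. Theorem~\ref{gridtheorem}(a) gives (b).

By Proposition~\ref{fan}, $G$ has no $K_{2L+20}$-minor. Theorem~\ref{gridtheorem}(b) with $t\ell=O(L^{3/2})$ gives $w=O(L^{14})$, which is (a).
\end{proof}

\section{The structure of graphs with equations of bounded degree}\label{bounded}

We first show that grid minors of a fixed height already force large degrees. The alternative between crosses and an induced grid is the one used in \cite{CD,FGT}.

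\begin{Proposition}\label{thin}
For every $d\geq 1$ there is $n$ such that each graph $G$ with a $191\times n$ grid minor has $\sigma(G)>d$.
\end{Proposition}

\begin{proof}
Choose an odd $k>d$, put $m=2d+10$, and let $n=10m(18k+2)$. By Propositions~\ref{prism} and~\ref{fan}, it suffices to find $B_k$ as an induced minor or $J_m$ as a minor. Passing to an induced minor, we may assume that the grid is a spanning subgraph of $G$.

Number the rows $0,\dots,190$, and divide the columns into $10m$ \emph{bands} of width $18k+2$. A \emph{block} is the part of a band from row $19i$ to row $19(i+1)$, where $0\leq i\leq9$. Its interior is an $18\times18k$ grid. A \emph{jump} is an edge of $G$ joining two interior vertices of a block at $\ell_\infty$-distance at least $2$.

By Lemma~\ref{grids}(a), $B_k$ is a minor of the $6\times6k$ grid. So if some block has no jump, then $B_k$ is an induced minor by Lemma~\ref{grids}(b). Assume that every block has a jump.

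Then each block contains a \emph{cross}, that is, two disjoint paths joining its two pairs of opposite corners. Indeed, after exchanging rows and columns if necessary, some column lies strictly between the ends of the jump. One path starts at the top left corner and follows the top row, this column and the bottom row. Its complement in the block consists of two rectangles, each containing one of the other two corners. The jump connects these rectangles.

Now route eleven disjoint paths from left to right, entering each band on the rows $0,19,\dots,190$. In each band, use a cross to exchange one distinguished path with a neighbor, and let the others run straight. Move the distinguished path from the top to the bottom in the first ten bands, back to the top in the next ten, and so on.

In each of these $m$ runs it crosses every other path once. The block where this happens is connected and meets no third path, so it contains a connection between the two. The $m$ runs of the distinguished path and the ten other paths give a $J_m$-minor.
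\end{proof}

The next lemma is purely graph-theoretic. Its proof adapts the method of linked linear decompositions from \cite{BMM,OOT} to unbreakable sets.

\begin{Lemma}\label{strips}
For all $w,q,n$ there is $N$ with the following property. Let $\tw(G)<w$, and let $Y\subseteq V(G)$ be $(q,3830)$-unbreakable. If a path $Q$ of $G$ contains at least $N$ vertices of $Y$, then $J_n$ or the $191\times n$ grid is a minor of $G$.
\end{Lemma}

\begin{proof}
Put $Z=Y\cap V(Q)$. Order separations by $(A,B)\leq(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. By a \emph{chain} we mean separations $(A_1,B_1)\leq\dots\leq(A_m,B_m)$ of order at most $w$ such that each \emph{slice} $V\setminus(A_j\cup B_{j+1})$ meets $Z$. We write $X_j=A_j\cap B_j$ and $G_{ij}=G[B_i\cap A_j]$. A subsequence of a chain is a chain. In each of the first three steps, the length $m$ of the chain obtained tends to infinity with $N$.

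{\bf Step 1: A long chain.} Take a tree-decomposition with bags of size at most $w$ over a rooted binary tree. Walk down from the root, always into the subtree which contains more vertices of $Z$ outside the current bag. This gives increasing separations. The numbers $z_j=|Z\setminus A_j|$ start at no less than $(N-w)/2$, satisfy $z_{j+1}\geq(z_j-w)/2$, and end at no more than $w$. Keep a long subsequence along which $z_j$ drops by more than $w$ at each step. It is a chain.

{\bf Step 2: Disjoint paths.} Color a pair $i<j$ by the least order of a separation between the $i$th and the $j$th one. By Ramsey's theorem we may assume that all pairs have the same color $s\leq w$. For each $j$, choose a separation of order $s$ between those numbered $2j$ and $2j+1$. These form a new chain, and no separation between its first and last member has order less than $s$. By Menger's theorem, $G_{1m}$ contains disjoint paths $L_1,\dots,L_s$ from $X_1$ to $X_m$. Each of them meets each $X_j$ exactly once.

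{\bf Step 3: Uniformity.} For $i<j$, let $\Gamma_{ij}$ be the graph on $\{1,\dots,s\}$ in which $p$ and $p'$ are adjacent if $G_{ij}$ contains a \emph{connector}: a path from $L_p$ to $L_{p'}$ with no inner vertex on $L_1\cup\dots\cup L_s$. Color the pair $i<j$ by $\Gamma_{ij}$ together with the set of $p$ for which $L_p\cap X_i=L_p\cap X_j$.

Apply Ramsey's theorem again, renumber the chain, and shorten the paths accordingly. Now all $\Gamma_{ij}$ are the same graph $\Gamma$. Each $L_p$ is either a single vertex or meets the $X_j$ in pairwise distinct vertices. We call $p$ \emph{fixed} in the first case and \emph{moving} in the second.

{\bf Step 4: A large component.} Let $T$ be the set of vertices forming the fixed paths. A component of $G_{1m}-T$ which contains no moving path avoids all $X_j$. It therefore lies in one slice and is a component of $G-T$. The path $Q$ meets at most $s+1$ such components, and there are at most $s$ other components of $G_{1m}-T$.

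Hence, for large $m$, some component $R$ of $G_{1m}-T$ contains a moving path and contains vertices of $Y$ in $2q+2$ different slices. As $\Gamma=\Gamma_{1m}$, the set $C$ of indices of the paths in $R$ is connected in $\Gamma$. Let $D$ be the set of fixed indices whose vertex has a neighbor in $R$. Each of them is adjacent in $\Gamma$ to a member of $C$.

Choose $j$ such that $q+1$ of those slices lie on each side of $X_j$. The set $R\cap(X_1\cup X_j)$, together with the vertices indexed by $D$, separates the rest of $R\cap A_j$ from all other vertices of $G$. This separation has order $2|C|+|D|$, and more than $q$ vertices of $Y$ on each side. Therefore $2|C|+|D|>3830$, so $|D|\geq10$ or $|C|\geq1910$.

{\bf Step 5: The minor.} A tree on at least $1910$ vertices has ten leaves or a path on $191$ vertices. Starting from a spanning tree of $\Gamma[C]$, and attaching members of $D$ if $|D|\geq10$, we find a tree $S\subseteq\Gamma$ of one of two kinds:
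\begin{enumerate}[(i)]
\item a path of $191$ moving indices;
\item a tree with ten specified leaves whose removal leaves a nonempty tree $S'$ of moving indices.
\end{enumerate}
Choose $n$ \emph{stretches} of $s$ consecutive slices each, with an unused slice between successive stretches. In every stretch, realize the edges of $S$ by connectors in different graphs $G_{j,j+1}$. The interiors of all these connectors are disjoint. So are the subpaths of a moving path in different stretches.

In case (i), these subpaths and connectors give the $191\times n$ grid as a minor. In case (ii), take for each stretch the subpaths indexed by $S'$ together with the interiors of the connectors. This is a connected set, adjacent to each of the ten paths indexed by the specified leaves. Successive sets are linked along a moving path indexed by $S'$. Hence $J_n$ is a minor.
\end{proof}

For the converse we need an upper bound in the spirit of \cite{DO,HS}.

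\begin{Proposition}\label{shortpaths}
For every $N$ there is $d$ such that $\mu(I_G)\leq d$ whenever $G$ has no path on $N$ vertices.
\end{Proposition}

\begin{proof}
Take a depth-first search forest of $G$, so that each edge joins a vertex to one of its ancestors. Add an artificial root $\ast$. For a node $v$, let $U_v$ be the set of vertices of $G$ on the path from $\ast$ to $v$. Then $|U_v|<N$.

Represent monomials by \emph{tables}, that is, multisets of vectors in $\{0,1\}^V$. For $y\in\{0,1\}^{U_v}$, let $u(v,y)$ count the vectors of a table which restrict to $y$. Thus $u(\ast)$ is the degree. The family $u$ is \emph{consistent}:
\[
u(v,y)=u(v',y0)+u(v',y1)\qquad\text{for each child $v'$ of $v$.}
\]
Every consistent family of nonnegative integers comes from a table. Two tables with the same family are connected by quadratic moves preserving the family, since the sets $U_v$ define a decomposable model \cite{Do}. These moves lie in $I_G$, because each edge is contained in some $U_v$.

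Consider two monomials with the same image in $\KK[G]$. The difference $\gamma$ of their families is consistent and has $\gamma(\ast)=0$. For each edge from a vertex $v$ to an ancestor $a$, it satisfies $\sum_{y_a\neq y_v}\gamma(v,y)=0$. Replace each node by a path formed by its unknowns. Then Theorem~\ref{graver} applies to this linear system with $h=2^N$. So the two families are joined, through nonnegative families, by steps $u\to u+\gamma$ where $\gamma$ solves the system and has entries of absolute value at most $g=g(N)$.

Fix such a step and put $\gamma^-=\max(-\gamma,0)$, so $\gamma^-\leq u$. From the leaves upward, define
\[
\eta(v,y)=\max\Big(\gamma^-(v,y),\ \max_{v'\text{ child of }v}\big(\eta(v',y0)+\eta(v',y1)\big)\Big).
\]
By induction $\eta\leq u$ and $\eta(\ast)\leq2^Ng$. Starting from $u'(\ast)=\eta(\ast)$ and splitting values downward, we obtain a consistent integer family $u'$ with $\eta\leq u'\leq u$.

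The families $u'$, $u'+\gamma$ and $u-u'$ are nonnegative and consistent, so they come from tables. The first two give a binomial of $I_G$ of degree at most $2^Ng$. Multiplied by the monomial of the third, it realizes the step. Hence $\mu(I_G)\leq\max(2,2^Ng)$.
\end{proof}

This brings us to the structure theorem. We have not tried to optimize the constant.

\begin{Theorem}\label{structure}
The following statements hold:
\begin{enumerate}[{\rm (a)}]
\item For every $d$ there is $N$ such that each graph $G$ with $\sigma(G)\leq d$, and in particular each graph with $\mu(I_G)\leq d$, has a tree-decomposition of adhesion at most $3830$ in which no torso has a path on $N$ vertices.
\item For every $N$ there is $d$ such that $\mu(I_G)\leq d$ whenever $G$ is built from graphs with no path on $N$ vertices by clique-sums along $K_1$, $K_2$ or $K_3$, no edges being deleted.
\end{enumerate}
\end{Theorem}

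\begin{proof}
(a) Put $c=3830$, and take a tree-decomposition as in Theorem~\ref{unbreakable}. We may assume $q\geq c$. By Theorem~\ref{main-cut}, the treewidth of $G$ is bounded in terms of $d$. By Propositions~\ref{fan} and~\ref{thin}, there is $n=n(d)$ such that neither $J_n$ nor the $191\times n$ grid is a minor of $G$. Lemma~\ref{strips} yields $N_0=N_0(d)$ such that
\begin{equation}\label{key}
\text{no path of $G$ contains $N_0$ vertices of a $(q,c)$-unbreakable set.}
\end{equation}

Let $P$ be a path in the torso of a bag $Y$ which avoids the adhesion set with the parent. Each edge of $P$ not in $G$ lies in the adhesion set of some child $\tau$. Replace it by two edges to a new vertex $\tau$, using one new vertex for each child. The resulting graph is connected and has maximum degree at most $c$. Its new vertices are pairwise nonadjacent.

By compactness, the new vertices stand for disjoint connected sets outside $Y$. So a path on $2N_0$ vertices in this graph would lift to a path of $G$ with at least $N_0$ vertices in $Y$, contrary to \eqref{key}. The graph therefore has at most $c^{2N_0}$ vertices, and so does $P$. An arbitrary path in the torso has at most $(c+1)c^{2N_0}+c$ vertices.

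(b) By \cite[Theorem~2.1]{SS}, such a clique-sum of $G_1$ and $G_2$ has $\mu\leq\max(2,\mu(I_{G_1}),\mu(I_{G_2}))$. Now apply Proposition~\ref{shortpaths}.
\end{proof}

\section{Applications}\label{applications}

For highly connected graphs the two halves of Theorem~\ref{structure} meet.

\begin{Corollary}\label{connected}
For an arbitrary family of $3831$-connected graphs $G$, the following conditions are equivalent:
\begin{enumerate}[{\rm (a)}]
\item the degrees $\mu(I_G)$ are bounded;
\item the degrees $\sigma(G)$ are bounded;
\item the Markov widths $\mu(I_{\widehat G})$ are bounded;
\item the lengths of the paths in the graphs $G$ are bounded.
\end{enumerate}
\end{Corollary}

\begin{proof}
Clearly (a) implies (b), and (d) implies (a) by Proposition~\ref{shortpaths}. The whole vertex set of $G$ is $(3830,3830)$-unbreakable, so (b) implies (d) by \eqref{key}. The suspensions are again $3831$-connected, and they satisfy (d) exactly when the graphs $G$ do. This gives the equivalence with (c).
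\end{proof}

Next we return to the conjectures from the introduction. In \cite[Conjecture~2.5]{DS} it was also proposed, as an alternative, that the Markov width is a function of the treewidth. Theorem~\ref{main-binary} gives the corresponding lower bound, but there is no upper bound.

\begin{Corollary}
Conjecture~3.6 of \cite{SS} fails for every $K_5$-minor-free graph of sufficiently large treewidth, even up to radical. Conjectures~2.4 and~2.5 of \cite{DS} both fail among planar graphs of treewidth at most three.
\end{Corollary}

\begin{proof}
Use Theorem~\ref{main-cut} for the first claim, and Proposition~\ref{suns} with $G=D_n$ for the second.
\end{proof}

The binary graph models of grids are the subject of \cite[Problem~2.6]{DS}. With at most two rows, their Markov width is at most $4$ by \cite{KNP}.

\begin{Corollary}\label{gridwidth}
There are constants $\varepsilon,C>0$ such that, for all $m,n\geq4$, the Markov width of the $m\times n$ grid lies between $2^{\varepsilon mn}$ and $2^{Cmn\log(mn)}$.
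\end{Corollary}

\begin{proof}
Assume $m\leq n$. The Markov width is at least $2$, so we may take $mn$ large. If $m<24$, the grid has $D_{\lfloor n/6\rfloor}$ as an induced minor. Otherwise it has $D_{\lfloor mn/3456\rfloor}$ as an induced minor, by Lemma~\ref{grids}(c). Proposition~\ref{suns} gives the lower bound.

For any graph, $I_G$ is the toric ideal of a $0/1$-matrix with $|E|+1$ rows and $2^{|V|-1}$ columns. Hence \cite[Theorem~4.7]{S} and Hadamard's inequality give $\log\mu(I_G)=O(|V|+|E|\log|E|)$. Apply this to the suspension of the grid.
\end{proof}

Thus the exponent $2$ in Theorem~\ref{main-binary}(b) cannot be raised. In contrast, no superpolynomial bound is possible in Theorem~\ref{main-cut}, as the next result shows when applied to square grids. It is a quantitative form of the very ampleness observed in \cite{LM}.

\begin{Proposition}
Let $G$ have $m$ edges and no $K_5$-minor. Then $\mu(I_G)\leq m^3+m^2+1$. If $\KK[G]$ is normal, then $\mu(I_G)\leq m+1$.
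\end{Proposition}

\begin{proof}
The ring $R=\KK[G]$ is the algebra of the monoid $M$ generated by the vectors $(\chi,1)$, where $\chi\in\{0,1\}^E$ runs over the cut vectors. By \cite{FG}, every point lying in both the cone and the lattice spanned by the cut vectors is a sum of cut vectors.

Let $(x,k)$ lie in the normalization of $M$, with $k\geq m^2(m+1)$. By Carath\'eodory's theorem, $(x,k)=\sum_{i=0}^m\lambda_i(\chi_i,1)$ with all $\lambda_i\geq0$ and, say, $\lambda_0\geq m^2$. Taking symmetric differences with a fixed cut is an automorphism of $M$, so we may assume $\chi_0=0$. The vector $x-\sum_{i\geq1}\lfloor\lambda_i\rfloor\chi_i$ lies in the cone and the lattice, and its entries are less than $m$. It is therefore a sum of at most $m^2$ nonzero cut vectors. So $x$ is a sum of at most $k$ cut vectors, and $(x,k)\in M$.

The normalization $\overline R$ is Cohen--Macaulay of dimension $m+1$, and its top local cohomology lies in negative degrees; see \cite[Chapter~6]{BG}. We have shown that $\overline R/R$ vanishes in degrees at least $m^2(m+1)$. Hence the only local cohomology modules of $R$ which can be nonzero are $H^1(R)=\overline R/R$ and $H^{m+1}(R)=H^{m+1}(\overline R)$. Thus $\reg R\leq m^2(m+1)$, and $\reg R\leq m$ if $R=\overline R$. Finally, $\mu(I_G)\leq\reg R+1$.
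\end{proof}

In particular, the exponent $2$ in Theorem~\ref{main-cut} is optimal if cut algebras of planar graphs are normal, as predicted by \cite[Conjecture~3.7]{SS}. See \cite{L} for the relation of this prediction to edge-colorings.

\section{Examples and further remarks}\label{remarks}

The next example explains why cliques are required in Theorem~\ref{structure}(b).

\begin{Example}
Add all edges $wv_i$ to $\widehat{D_n}$. The result is a clique-sum, along triangles, of $n$ copies of one graph on eight vertices. So its cut ideal is generated in a degree independent of $n$. Removing these edges raises the degree to at least $2^n$, by Proposition~\ref{suns}. Hence no condition which is inherited by subgraphs, such as the one in Theorem~\ref{structure}(a), can characterize bounded degree among all graphs.
\end{Example}

Some connectivity is needed in Corollary~\ref{connected}. The $3$-connected graphs $K_2*P_n$ are clique-sums of copies of $K_4$, so they satisfy $\mu\leq4$ and have long paths.

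\begin{Problem}
What is the least connectivity for which Corollary~\ref{connected} holds?
\end{Problem}

\begin{Problem}
Is the Markov width of every graph $G$ of large treewidth at least $2^{\Omega(\tw(G))}$? How does it grow for the $3\times n$ grid?
\end{Problem}

\end{document}
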